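\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Loc}{\operatorname{locus}}
\newcommand{\RM}{\operatorname{MR}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ldim}{\operatorname{l.dim}}
\newcommand{\tr}{\operatorname{tr.deg}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\UE}{\textup{\"U}}
\newcommand{\elex}{\preccurlyeq}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
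\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Products of Varieties and Generic Automorphisms of Green Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hils's theorem that the generic automorphism is axiomatisable in Poizat's green field and in the bad fields obtained from it. It rests on the fact that, in characteristic $0$, a subvariety $V$ of a torus is rotund exactly when $V\cdot V$ is dense. The uniformity statements needed for the axioms are read off from the generic fibre of the multiplication map on $V\times V$, and one argument serves for both theories.
\end{abstract}

\maketitle

\section{Introduction}

Using Hrushovski's amalgamation method, Poizat \cite{Po01} constructed an $\omega$-stable theory $T_\omega$ of algebraically closed fields of characteristic $0$ with a distinguished multiplicative subgroup, whose elements are called \emph{green}. Baudisch, Hils, Martin-Pizarro and Wagner \cite{BHMW} collapsed it to theories $T_\mu$ of Morley rank $2$ in which the green subgroup is strongly minimal. The models of $T_\mu$ are \emph{bad fields}.

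The generic automorphism is \emph{axiomatisable} in a theory $T$ if, after Morleyising $T$, the theory of its models with an automorphism has a model-companion $TA$ (see \cite{CP98}). Hils \cite[Theorems 5.2 and 5.5]{Hi12} proved that $T_\omega A$ and $T_\mu A$ exist, and that both have $ACFA_0$ as their reduct to difference fields. We give a simpler proof of this result, which is Theorem \ref{T:main} below.

The original proof has two geometric inputs. Zilber's weak CIT \cite{Zi02}, a consequence of Ax's theorem, is used to show that rotundity is definable and to find the subvarieties which must be discarded in the collapsed case. Estimates on divisors are used to show that Kummer genericity is definable. The two theories are then treated by different routes: $T_\omega$ through an abstract notion of genericity, verified for a class of special formulas in green and white variables, and $T_\mu$ through the definable multiplicity property (DMP). Bays, Gavrilovich and Hils \cite{BGH}, following an idea of Gabber, later found a short Galois-theoretic proof of the second input. We know of no simplification of the remaining steps.

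Here all the geometry concerns one map, the multiplication $V\times V\to\Gm^n$.
\begin{itemize}
\item It is dominant if and only if $V$ is rotund. Definability of rotundity follows at once.
\item The number of components of its generic fibre bounds the failure of Kummer genericity.
\item For the varieties which occur in $T_\mu$, these components lie in no coset of a proper subtorus. This takes care of the collapse.
\end{itemize}
On the model-theoretic side we use only green tuples, and the axioms for both theories come from one statement about moving parameters (Proposition \ref{P:move}). We need no notion of genericity, no special formulas and no proof of the DMP. Like \cite{Hi12}, we take the two theories and their basic properties as given. The weak CIT is used in their construction, but it is not invoked again.

Several ideas are borrowed. Lemma \ref{L:Kummer} is the argument of Gabber and \cite{BGH}, with two factors in place of $n$; its non-uniform version is due to Zilber \cite{Zi06}. The role of Kummer genericity (Lemma \ref{L:unique}), the compactness step for $T_\omega$ and the argument for the reduct come from \cite{Hi12}. The density criterion (Proposition \ref{P:product}) is a toric analogue of results of Barth, Prasad and Debarre on sums of subvarieties of abelian varieties (see \cite{De95,DM}). It is also close to the formula of Draisma, Rau and Yuen \cite{DRY} for the dimension of an amoeba, which is related to products of varieties in \cite{ADT}. We claim no priority for the criterion as a piece of geometry. What appears to be new is its use for rotundity and the treatment of the collapse by its fibres.

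Section \ref{S:auto} contains an elementary criterion for the existence of $TA$, and Section \ref{S:green} recalls the green and bad fields. The geometric results are proved in Section \ref{S:def} and the theorem in Section \ref{S:main}.

\section{Generic automorphisms}\label{S:auto}

Let $T$ be a complete $\LL$-theory with quantifier elimination, and let $T_\sigma$ be the theory of its models with an automorphism $\sigma$. Since $T_\sigma$ is inductive, $TA$ exists if and only if the existentially closed models of $T_\sigma$ form an elementary class. Single letters may denote finite tuples.

Let $(K,\sigma)\models T_\sigma$. Call an $\LL$-formula $\phi(x,x',c_0)$ with parameters in $K$ \emph{solvable over $(K,\sigma)$} if $\phi(x,\sigma(x),c_0)$ has a solution in some model of $T_\sigma$ extending $(K,\sigma)$.

\begin{Lem}\label{L:criterion}
Suppose that whenever $\phi(x,x',c_0)$ is solvable over $(K,\sigma)$, there are a finite tuple $c\supseteq c_0$ from $K$ and a quantifier-free $\LL\cup\{\sigma\}$-formula $\Theta(z)$, true of $c$, with the following property: if $(K',\sigma')\models T_\sigma$ and $c'\in K'$ satisfies $\Theta$, then $\phi(x,x',c_0')$ is solvable over $(K',\sigma')$. Then $TA$ exists.
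\end{Lem}

\begin{proof}
The sentences $\forall z\,[\Theta(z)\rightarrow\exists x\,\phi(x,\sigma(x),z_0)]$ obtained in this way hold in all existentially closed models. Conversely, in a model of $T_\sigma$ satisfying them, every solvable formula has a solution. Such a model is existentially closed, because naming subterms by new variables brings any existential formula into the form $\exists x\,\phi(x,\sigma(x),c_0)$.
\end{proof}

\section{Green fields}\label{S:green}

\subsection{Varieties in tori}
All fields have characteristic $0$, and varieties are closed subvarieties of some $\Gm^n$. An integer matrix $M$ with $n$ columns defines a monomial map $x\mapsto x^M$ on $\Gm^n$. We write $V^M$ for the closure of the image of $V$, and $[j]$ for the $j$-th power map.

\begin{Defi}
An irreducible variety $V\subseteq\Gm^n$ is
\begin{itemize}
\item \emph{free} if it lies in no coset of a proper subtorus;
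\item \emph{rotund} if $2\dim V^M\geq\rk M$ for all $M$;
\item \emph{strictly rotund} if $2\dim V^M>\rk M$ for all $M\neq0$;
\item \emph{Kummer generic} if $[j]^{-1}V$ is irreducible for all $j\geq1$.
\end{itemize}
\end{Defi}

Matrices with one row show that rotund varieties are free. A property of varieties is \emph{definable} if, in every definable family, it holds on a definable set of parameters. We use freely that dimension and irreducibility are definable, and that the irreducible components of the members of a definable family are bounded in number and form a definable family (see \cite{vdDS}).

\subsection{The theories $T_\omega$ and $T_\mu$}
A \emph{coloured field} is an algebraically closed field $K$ with a divisible torsion-free subgroup $\UE(K)\subseteq K^\times$ of \emph{green} elements. This group is a $\Q$-vector space, so a green tuple $a$ has unique green roots $a^{1/j}$. For coloured fields $E\subseteq F$ with $\tr(F/E)$ finite, put
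\[\delta(F/E)=2\tr(F/E)-\ldim(\UE(F)/\UE(E)).\]
We say that $E$ is \emph{self-sufficient} in $L$, written $E\leq L$, if $\delta(F/E)\geq0$ for all such $F\subseteq L$. This relation is transitive. The theory $T_\omega$ is built from the class of all coloured fields $L$ with $(\Q^{\alg},\{1\})\leq L$, and $T_\mu$ from a subclass whose definition we shall not need.

From now on $T$ is $T_\omega$ or $T_\mu$, Morleyised, $\CC$ is the corresponding class and $\Mon$ is a monster model of $T$. The following is established in \cite{Po01,BHMW}; see also \cite{CaHi} for the corrected collapse.

\begin{Fact}\label{F:basic}
\begin{enumerate}[\upshape(a)]
\item $T$ is complete and $\omega$-stable. Its models lie in $\CC$, and $K\elex\Mon$ implies $K\leq\Mon$.
\item An isomorphism of coloured fields between self-sufficient subfields of $\Mon$ is elementary.
\item Every small $L\in\CC$ embeds self-sufficiently into $\Mon$. If $K\elex\Mon$ and $K\leq L$, the embedding may be taken over $K$.
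\item Every non-zero element of $\Mon$ is $(g_1+g_2)(g_3+g_4)$ for some green $g_i$.
\item $(\Q^{\alg},\{1\})\in\CC$. If $K\in\CC$ and $L\supseteq K$ is an algebraically closed field, then $(L,\UE(K))\in\CC$.
\end{enumerate}
\end{Fact}

Let $\dd(a/B)$ be the dimension function attached to $\delta$. It decreases as $B$ grows, and is the minimum of $\dd(a/c)$ over the finite $c\subseteq B$. For $K\elex\Mon$ it is the least value of $\delta(L/K)$, where $K(a)\subseteq L\subseteq\Mon$ and $\tr(L/K)$ is finite.

\begin{Fact}[{\cite[Sections 10 and 11]{BHMW}}]\label{F:dim}
\begin{enumerate}[\upshape(a)]
\item In $T_\omega$, the condition $\dd(x/z)\geq r$ is type-definable in $(x,z)$.
\item In $T_\mu$ one has $\RM(a/B)=\dd(a/B)$. The theory is almost strongly minimal, so Morley rank is additive and definable.
\end{enumerate}
\end{Fact}

The next two lemmas unwind the definitions.

\begin{Lem}\label{L:rotund}
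Let $E\subseteq L=E(u)^{\alg}$ be coloured fields, with $u$ a finite basis of $\UE(L)$ over $\UE(E)$. Then $E\leq L$ if and only if $V=\Loc(u/E)$ is rotund.
\end{Lem}

\begin{proof}
For $F=E(u^M)^{\alg}$ one has $\delta(F/E)\leq2\dim V^M-\rk M$. Conversely, for any intermediate $F$, the space $\UE(F)$ is spanned over $\UE(E)$ by some $u^M$, and then $\delta(F/E)\geq2\dim V^M-\rk M$.
\end{proof}

\begin{Defi}
Let $K\elex\Mon$. A finite green tuple $b$ is a \emph{strong basis over $K$} if $L=K(b)^{\alg}$ is self-sufficient in $\Mon$ and $b$ is a basis of $\UE(L)$ over $\UE(K)$. Its \emph{locus} is $\Loc(b/K)$, which is rotund by Lemma \ref{L:rotund}.
\end{Defi}

\begin{Lem}\label{L:dim}
For $K\elex\Mon$ and a green tuple $b$ one has
\begin{equation}\label{E:dim}
\dd(b/K)\leq2\tr(b/K)-\ldim(b/\UE(K)).
\end{equation}
If $b$ is multiplicatively independent over $K$, equality holds if and only if $b$ is a strong basis over $K$.
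\end{Lem}

\begin{proof}
For $L=K(b)^{\alg}$, the number $\delta(L/K)$ lies between the two sides. It equals the left side if and only if $L\leq\Mon$, and the right side if and only if $b$ spans $\UE(L)$ over $\UE(K)$.
\end{proof}

\section{Products of varieties and definability}\label{S:def}

This section is purely algebraic, and \emph{independent} means independent in the field sense.

\subsection{A criterion for density}
We write $\dlog x=dx/x$. The following is classical; see \cite[Proposition 4]{Ro76}.

\begin{Fact}\label{F:residue}
Let $E\subseteq F$ be fields, with $E$ algebraically closed. If $x_1,\dots,x_n\in F^\times$ are multiplicatively independent modulo $E^\times$, then the forms $\dlog x_i\in\Omega_{F/E}$ are linearly independent over $E$.
\end{Fact}

\begin{proof}
Suppose $\sum\lambda_i\dlog x_i=0$ with $0\neq\lambda\in E^n$. Taking residues on a normal projective model of $E(x)$ gives $\sum\lambda_i\operatorname{ord}_D(x_i)=0$ for every prime divisor $D$. These equations have integer coefficients, so they have a solution $0\neq s\in\Z^n$. Then $x^s$ has no zeros or poles, and so lies in $E$.
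\end{proof}

\begin{Prop}\label{P:product}
Let $k$ be algebraically closed, and let $x,y\in\Gm^n$ be independent over $k$. Then $\tr(xy/k)=n$ if and only if, for all $M$,
\begin{equation}\label{E:product}
\tr(x^M/k)+\tr(y^M/k)\geq\rk M.
\end{equation}
In particular, an irreducible variety $V\subseteq\Gm^n$ is rotund if and only if $V\cdot V$ is dense in $\Gm^n$.
\end{Prop}

\begin{proof}
Necessity follows from $(xy)^M=x^My^M$. We prove sufficiency by induction on $n$. Put $z=xy$, $E=k(z)^{\alg}$ and $F=k(x,y)^{\alg}$. The group $\{s\in\Z^n\mid x^s\in E\}$ is a direct summand of $\Z^n$, as $E$ is algebraically closed. After a change of coordinates in $\mathrm{GL}_n(\Z)$, it is $\Z^j\times\{0\}$.

If $j=n$, then $x,y\in E$, so $\tr(z/k)=\tr(x/k)+\tr(y/k)\geq n$.

If $j<n$, then $z_1,\dots,z_j$ are algebraically independent over $k$ by induction. Suppose that $z_1,\dots,z_n$ are not. Differentiating a relation of least degree gives $0\neq\lambda\in E^n$ with
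\[0=\sum\lambda_i\dlog z_i=\sum\lambda_i\dlog x_i+\sum\lambda_i\dlog y_i\qquad\text{in }\Omega_{F/k}.\]
Since $x$ and $y$ are independent, $\Omega_{F/k}$ is the direct sum of the span of the $dx_i$ and the span of the $dy_i$. Hence $\sum\lambda_i\dlog x_i=0$. In $\Omega_{F/E}$ this reads $\sum_{i>j}\lambda_i\dlog x_i=0$, so $\lambda_i=0$ for $i>j$ by Fact \ref{F:residue}. What remains is a non-trivial linear relation among $dz_1,\dots,dz_j$, a contradiction.
\end{proof}

\subsection{The generic fibre}
For $V\subseteq\Gm^n$ and $z\in\Gm^n$ put
\[F_z(V)=\{x\in V\mid zx^{-1}\in V\}.\]
This is a copy of the fibre of $V\times V\to\Gm^n$ over $z$.

In the next two lemmas, $V$ is rotund and defined over the algebraically closed field $K$, the points $x,y$ are independent generics of $V$ over $K$, and $z=xy$. By Proposition \ref{P:product}, $z$ is generic in $\Gm^n$. As $V\times V$ is irreducible, the components of $F_z(V)$ are the conjugates of $\Loc(x/K(z)^{\alg})$ over $K(z)$. They have dimension $2\dim V-n$, and their number is
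\[e=[K(x,y)\cap K(z)^{\alg}:K(z)].\]

\begin{Lem}\label{L:Kummer}
Let $N$ be a positive multiple of $e!$. Then every component of $[N]^{-1}V$ is Kummer generic. Moreover, $V$ is Kummer generic if and only if $[N]^{-1}V$ is irreducible.
\end{Lem}

\begin{proof}
Let $\Gamma=\{s\in\Q^n\mid x^s\in K(x)\}$. The choice of roots is irrelevant, since $K$ contains all roots of unity. For $s\in\Gamma$ we also have $y^s\in K(y)$, hence $z^s\in K(x,y)$. As $z$ is algebraically independent over $K$, the elements $z^s$ with $s\in\Gamma$ generate an extension of $K(z)$ of degree $[\Gamma:\Z^n]$. So $[\Gamma:\Z^n]\leq e$, and $N\Gamma\subseteq\Z^n$. Kummer theory now gives, for all $j\geq1$,
\[[K(x^{1/Nj}):K(x)]=[\Z^n:Nj\Gamma]=(Nj)^n/[\Gamma:\Z^n].\]
Therefore $[K(x^{1/Nj}):K(x^{1/N})]=j^n$. Since $[j]$ is finite \'etale of degree $j^n$, this says that $[j]^{-1}W$ is irreducible for $W=\Loc(x^{1/N}/K)$. Every component of $[N]^{-1}V$ is such a $W$, for some choice of roots.

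If $[N]^{-1}V$ is irreducible, it follows that $[Nj]^{-1}V$ is irreducible, and so is its image $[j]^{-1}V$. The converse is trivial.
\end{proof}

\begin{Lem}\label{L:strict}
If $V$ is strictly rotund, then the components of $F_z(V)$ are free.
\end{Lem}

\begin{proof}
Otherwise $t=x^s$ lies in $K(z)^{\alg}$ for some $0\neq s\in\Z^n$. As $V$ is free, $t\notin K$. So $\tr(z/k)=n-1$ for $k=K(t)^{\alg}$. But $x$ and $y$ are independent over $k$, and for $M\neq0$ we have
\[\tr(x^M/k)+\tr(y^M/k)\geq2\dim V^M-1\geq\rk M.\]
Proposition \ref{P:product} gives $\tr(z/k)=n$, a contradiction.
\end{proof}

\begin{Cor}\label{C:def}
Being rotund, being rotund and Kummer generic, and being free are definable properties.
\end{Cor}

\begin{proof}
The first follows from Proposition \ref{P:product}. The second follows from Lemma \ref{L:Kummer}, as $e$ is bounded in a definable family.

For the third, recall that an irreducible $W\subseteq\Gm^n$ is free if and only if the product of $n$ copies of $W$ is dense. Indeed, translate $W$ so that $1\in W$. The closures of $W,\ W\cdot W,\dots$ are irreducible and increase, so they stabilise after at most $n$ steps. The limit is closed under multiplication, hence is the smallest subtorus containing $W$.
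\end{proof}

\begin{Rem}
The repair of the construction of $T_\mu$ in \cite[Corollary 4.8]{Hi12} and \cite{CaHi} requires the definability of Kummer genericity for minimal prealgebraic varieties. These are rotund, so Corollary \ref{C:def} supplies it independently of \cite{Hi12}.
\end{Rem}

\section{Generic automorphisms of green and bad fields}\label{S:main}

Throughout, $K$ and $K'$ are small elementary substructures of $\Mon$.

\subsection{Strong bases}
A \emph{green monomial map} over $K$ is a map $\pi(y)=g\cdot y^A$, where $A$ is an integer matrix and $g$ is a green tuple from $K$.

\begin{Lem}\label{L:exist}
Every finite green tuple $a$ is of the form $\pi(b)$, where $\pi$ is a green monomial map over $K$ and $b$ is a strong basis over $K$ with Kummer generic locus.
\end{Lem}

\begin{proof}
Choose $L\supseteq K(a)$ of finite transcendence degree over $K$ with $\delta(L/K)$ minimal, and a basis $b$ of $\UE(L)$ over $\UE(K)$. By minimality, $L=K(b)^{\alg}$ and $L\leq\Mon$, so $b$ is a strong basis. Its green roots are strong bases too. Pass to a root so that $a$ has integer exponents in $b$, and then to a further root as in Lemma \ref{L:Kummer}.
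\end{proof}

\begin{Lem}\label{L:unique}
Let $\sigma$ be an automorphism of $K$. Let $a_1,a_2$ be strong bases over $K$ with loci $U$ and $U^\sigma$, where $U$ is Kummer generic. Then $\sigma\cup\{a_1\mapsto a_2\}$ is elementary.
\end{Lem}

\begin{proof}
For each $j$, the green roots $a_1^{1/j}$ and $a_2^{1/j}$ are generic in the irreducible varieties $[j]^{-1}U$ and $[j]^{-1}U^\sigma$. So $\sigma$ extends to field isomorphisms sending $a_1^{1/j}$ to $a_2^{1/j}$, and these are compatible. Extend their union to $K(a_1)^{\alg}\to K(a_2)^{\alg}$. This map takes the green group onto the green group, so Fact \ref{F:basic}(b) applies.
\end{proof}

\subsection{Moving the parameters}
Let $c$ be a finite tuple from $K$. We say that a statement holds \emph{for $c'$ near $c$} if there is $\theta\in\tp(c)$ such that it holds for every $K'$ and every $c'\in K'$ satisfying $\theta$. If $X_c$ is defined over $c$, then $X_{c'}$ is defined by the same formula over $c'$.

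\begin{Prop}\label{P:move}
Let $b$ be a strong basis over $K$ with Kummer generic locus $V_c$, and let $\psi(y,c)\in\tp(b/K)$. After enlarging $c$ within $K$, the following holds for $c'$ near $c$: there is a strong basis over $K'$ which has locus $V_{c'}$ and satisfies $\psi(y,c')$.
\end{Prop}

\begin{proof}
Let $n$ be the length of $b$, and put $r=\dd(b/K)=2\dim V_c-n$. By Corollary \ref{C:def}, for $c'$ near $c$ the variety $V_{c'}$ is irreducible and rotund, of the same dimension as $V_c$.

\smallskip\noindent\emph{The case $T=T_\omega$.}
By Lemmas \ref{L:dim} and \ref{L:unique}, $\tp(b/K)$ is implied by the conditions that $y$ is green, that $y$ is field generic in $V_c$ over $K$, and that $\dd(y/K)\geq r$. Apply compactness and Fact \ref{F:dim}(a). After enlarging $c$, we obtain a closed set $Z_c\subsetneq V_c$ and a formula $\chi(y,z)$, implied by $\dd(y/z)\geq r$, such that
\[\models\forall y\,\bigl[\,y\in\UE^n\cap(V_c\setminus Z_c)\wedge\chi(y,c)\ \rightarrow\ \psi(y,c)\,\bigr].\]
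For $c'$ near $c$, this sentence still holds and $Z_{c'}\subsetneq V_{c'}$.

Take a generic point $b'$ of $V_{c'}$ over $K'$. It is multiplicatively independent over $K'$, so we may colour $L=K'(b')^{\alg}$ by the group generated by $\UE(K')$ and a compatible system of roots of $b'$. By Lemma \ref{L:rotund} we have $K'\leq L$, so $L\in\CC$. Embed $L$ self-sufficiently into $\Mon$ over $K'$. Then $b'$ is a strong basis over $K'$ and $\dd(b'/c')\geq\dd(b'/K')=r$. Hence $\psi(b',c')$ holds.

\smallskip\noindent\emph{The case $T=T_\mu$.}
Strengthening $\psi$, we may assume that it defines a set $X_c\subseteq V_c\cap\UE^n$ of Morley rank $r$ and degree $1$. For $M\neq0$ the tuple $b^M$ is not in $K$, so \eqref{E:dim} gives
\[0<\RM(b^M/K)\leq2\dim V_c^M-\rk M.\]
Thus $V_c$ is strictly rotund.

Let $B_c$ be the set of $(x,y)\in X_c\times X_c$ for which some component of $F_{xy}(V_c)$ is not free or not of dimension $r$. By Corollary \ref{C:def}, it is definable uniformly in $c$. Tuples which are $T$-independent over a model are independent in the field sense. So by Lemma \ref{L:strict}, $B_c$ omits the unique generic type of $X_c\times X_c$. Since Morley rank is definable, for $c'$ near $c$ we have
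\[X_{c'}\subseteq V_{c'}\cap\UE^n,\qquad\RM(X_{c'})=r,\qquad\RM(B_{c'})<2r.\]

Choose $b'\in X_{c'}$ of Morley rank $r$ over $K'$, and a $T$-independent realisation $b''$ of $\tp(b'/K')$. Then $(b',b'')\notin B_{c'}$. Put $z=b'b''$, $W=\Loc(b'/K')$ and $l=\ldim(b'/\UE(K'))$. A monomial which is constant on $W$ takes a value in $K'$ at $z$, so $\tr(z/K')\leq l$. With \eqref{E:dim}, this gives
\begin{equation}\label{E:fibre}
\tr(b'/K'(z))=2\dim W-\tr(z/K')\geq2\dim W-l\geq r.
\end{equation}
The locus of $b'$ over $K'(z)^{\alg}$ is therefore a subvariety of $F_z(V_{c'})$ of dimension at least $r$. As $(b',b'')\notin B_{c'}$, it is a component, and it is free. Hence $l=n$. The last inequality of \eqref{E:fibre} now says $\dim W\geq\dim V_{c'}$, so $W=V_{c'}$. By Lemma \ref{L:dim}, $b'$ is a strong basis over $K'$.
\end{proof}

\begin{Lem}\label{L:project}
Let $b$ be a strong basis over $K$ with locus $V_c$, and let $\pi_c$ be a green monomial map such that $\pi_c(b)$ is a strong basis over $K$ with locus $U_c$. For $c'$ near $c$, if $b'$ is a strong basis over $K'$ with locus $V_{c'}$, then $\pi_{c'}(b')$ is a strong basis over $K'$ with locus $U_{c'}$.
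\end{Lem}

\begin{proof}
For $c'$ near $c$, the coefficients of $\pi_{c'}$ are green and $\pi_{c'}(V_{c'})$ is dense in $U_{c'}$. The rows of the matrix of $\pi_c$ are linearly independent; complete them by a matrix $B$ to a non-singular square matrix. Put $a'=\pi_{c'}(b')$, $u'=(b')^B$ and $E=K'(a')^{\alg}$. Then $(a',u')$ is a strong basis over $K'$, generating the same algebraically closed field $L$ as $b'$.

We claim that $a'$ is a strong basis if and only if $\Loc(u'/E)$ is rotund. Either condition implies that $u'$ is multiplicatively independent over $E$. In that case $a'$ spans $\UE(E)$ over $\UE(K')$, and $u'$ is a basis of $\UE(L)$ over $\UE(E)$. As $L\leq\Mon$, the claim follows from Lemma \ref{L:rotund}.

The conjugates of $\Loc(u'/E)$ over $K'(a')$ are the components of the generic fibre of the irreducible variety $\{(\pi_{c'}(y),y^B)\mid y\in V_{c'}\}$ over $U_{c'}$. By Corollary \ref{C:def}, their rotundity is a definable condition on $c'$. By the claim applied to $b$, it holds for $c$.
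\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{T:main}
Let $T$ be $T_\omega$ or $T_\mu$, Morleyised. Then $TA$ exists, and its reduct to the language of difference fields is $ACFA_0$.
\end{Thm}

\begin{proof}
We verify the hypothesis of Lemma \ref{L:criterion}. Let $\phi(x,x',c_0)$ be solvable over $(K,\sigma)$. We may assume that $\sigma$ is extended to an automorphism of $\Mon$ and that $\models\phi(u,\sigma(u),c_0)$ for some $u\in\Mon$.

By Fact \ref{F:basic}(d) and Lemma \ref{L:exist}, there is a strong basis $a$ over $K$ with Kummer generic locus $U_{c_1}$ such that $u=f(a,c_1)$. Here $c_1$ is a tuple from $K$ and $f$ is a tuple of polynomials over $\Z$ in $a^{\pm1}$ and $c_1$. Put $c_2=\sigma(c_1)$. Then $\sigma(a)$ is a strong basis over $K$ with locus $U_{c_2}$, and $\sigma(u)=f(\sigma(a),c_2)$.

Apply Lemma \ref{L:exist} to $(a,\sigma(a))$. We get a strong basis $b$ over $K$ with Kummer generic locus $V_c$, and green monomial maps with $\pi_{1,c}(b)=a$ and $\pi_{2,c}(b)=\sigma(a)$. We take the tuple $c$ from $K$ to contain $c_0,c_1,c_2$. Then $b$ satisfies
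\[\psi(y,c):=\phi\bigl(f(\pi_{1,c}(y),c_1),\,f(\pi_{2,c}(y),c_2),\,c_0\bigr).\]
By Proposition \ref{P:move}, Lemma \ref{L:project} and Corollary \ref{C:def}, after enlarging $c$ there is $\theta(z)\in\tp(c)$ such that for every $c'\in K'$ satisfying $\theta$:
\begin{enumerate}[\upshape(i)]
\item there is $b'$ satisfying $\psi(y,c')$ such that, for $i=1,2$, the tuple $a_i'=\pi_{i,c'}(b')$ is a strong basis over $K'$ with locus $U_{c_i'}$;
\item $U_{c_1'}$ is Kummer generic.
\end{enumerate}
Let $\Theta(z)$ be $\theta(z)\wedge\sigma(z_1)=z_2$. It holds of $c$. If it holds of $c'$ in $(K',\sigma')$, then $U_{c_2'}=U_{c_1'}^{\sigma'}$. By Lemma \ref{L:unique}, $\sigma'$ extends to an automorphism of $\Mon$ sending $a_1'$ to $a_2'$. Then $f(a_1',c_1')$ is a solution of $\phi(x,\sigma'(x),c_0')$. Thus $TA$ exists.

\smallskip

For the reduct, let $(K,\sigma)\models TA$, and let $(L,\tau)$ be an algebraically closed field with an automorphism, extending $(K,\sigma)$. Colour $L$ by $\UE(K)$. Then $K\leq L$, and $L\in\CC$ by Fact \ref{F:basic}(e). By parts (c) and (b), we may assume that $L\leq\Mon$ and extend $\tau$ to an automorphism of $\Mon$. Hence $(K,\sigma)$ is existentially closed in $(L,\tau)$. So it is a model of $ACFA_0$, the theory of existentially closed difference fields of characteristic $0$ \cite{CH99}.

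Conversely, colour any $(L,\tau)\models ACFA_0$ by the trivial group. In the same way it embeds into a model of $T_\sigma$, and hence into a model of $TA$. This embedding is elementary for difference fields, since $ACFA_0$ is model-complete. So every completion of $ACFA_0$ occurs.
\end{proof}

\begin{Rem}
For a group of finite Morley rank with additional structure, the existence of $TA$ implies the DMP \cite{BGH}. So the DMP for $T_\mu$, an intermediate step in \cite{Hi12}, may be recovered from Theorem \ref{T:main}.
\end{Rem}

\end{document}
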